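\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\title{On the independence number of graphs that avoid an ordered forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
If a graph avoids a fixed forest, then it has an independent set of linear size. The weak Pach--Tardos conjecture, recently proved by Gishboliner and Li, gives nearly as much for ordered graphs: if the forbidden ordered forest has interval chromatic number 2, then there is an independent set of size $N^{1-o(1)}$, where $N$ is the number of vertices. Tomon conjectured that this bound extends to all ordered forests. We show that it fails for a 15-vertex forest of interval chromatic number 3. We also show that no uniform polynomial bound can replace it: for every $\eps>0$, some ordered tree is avoided by $N$-vertex ordered graphs with independence number at most $N^\eps$. Thus the ordered Ramsey number of a fixed tree versus $K_n$ can exceed any prescribed power of $n$. Our proof combines a multi-scale construction with entropy and hypercontractivity.
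\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a simple graph whose vertices are linearly ordered. A \emph{copy} of an ordered graph $F$ in an ordered graph $G$ is an increasing map $V(F)\to V(G)$ that sends edges to edges, and $G$ is \emph{$F$-free} if there is no such map. Copies need not be induced. The \emph{interval chromatic number} $\chi_<(F)$ is the least number of independent intervals that cover $V(F)$, and the Tur\'an number $\ex_<(N,F)$ is the largest size of an $F$-free ordered graph on $N$ vertices.

A basic question in this area is whether forbidding an ordered forest is nearly as restrictive as forbidding an unordered one. Pach and Tardos \cite{PT06} conjectured that forests with $\chi_<(F)=2$ have $\ex_<(N,F)=N(\log N)^{O(1)}$, or at least $N^{1+o(1)}$. Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW} established the weaker bound for vertically degenerate forests. Pettie and Tardos \cite{PeT} then refuted the stronger bound, and Gishboliner and Li \cite{GL} recently proved the weaker one in general.

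\medskip
If $\chi_<(F)\ge3$, then $\ex_<(N,F)$ is quadratic, because a complete bipartite graph with one side preceding the other is $F$-free. This example is sparse in another sense, as half of its vertices form an independent set. So a form of the question that is meaningful for \emph{every} ordered forest asks how small the independence number $\alpha(G)$ of an $F$-free ordered graph can be. Equivalently, it asks for the ordered Ramsey number $r_<(F,K_n)$ (see \cite{CFLS}), the least $N$ such that every $F$-free ordered graph on $N$ vertices has an independent set of size $n$.

For an unordered tree on $k$ vertices, the Ramsey number is exactly $(k-1)(n-1)+1$, by a theorem of Chv\'atal \cite{Ch}. For an ordered forest with $\chi_<(F)=2$, the theorem of Gishboliner and Li shows that $F$-free graphs have average degree $N^{o(1)}$, so $r_<(F,K_n)\le n^{1+o(1)}$. Nguyen, Scott and Seymour \cite{NSS} found independent sets of size $N^{1-o(1)}$ in unordered graphs of bounded clique number even when the forest is only forbidden as an induced subgraph. Tomon \cite[Conjecture 1.9]{To} proposed an ordered analogue of this result, which we paraphrase in terms of independent sets.

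\begin{conjecture}[Tomon \cite{To}] \label{conj:main}
Fix an ordered forest $F$ and an integer $\omega$. Every $N$-vertex ordered graph $G$ with clique number at most $\omega$ and no induced copy of $F$ satisfies $\alpha(G)\ge N^{1-o(1)}$.
\end{conjecture}

An $F$-free graph has no clique on $|V(F)|$ vertices. Hence the conjecture would give $r_<(F,K_n)\le n^{1+o(1)}$ for all ordered forests.

It is known that the $o(1)$ term cannot be dropped. Axenovich, Rollin and Ueckerdt \cite{ARU} found ordered forests that are avoided by graphs of unbounded chromatic number, and Gishboliner, Kravtsov and Li \cite{GKL} studied which ordered trees have linear Ramsey numbers. Polynomially large chromatic number is known to be possible when cycles are forbidden, for example in the Hasse diagrams of Suk and Tomon \cite{ST}. In support of the conjecture, Scott, Seymour and Spirkl \cite{SSS} proved that an ordered graph with no induced copy of a fixed forest or of its complement has two sets of size $N^{1-o(1)}$ that are complete or anticomplete to each other.

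\medskip
In this paper we disprove Conjecture~\ref{conj:main}. It fails as soon as the interval chromatic number exceeds 2.

\begin{theorem} \label{thm:three}
There is an ordered forest $F^*$ on 15 vertices with $\chi_<(F^*)=3$ such that, for every large $N$, some triangle-free and $F^*$-free ordered graph $G$ on $N$ vertices has $\alpha(G)\le N^{0.96}$.
\end{theorem}

One might still hope for a bound $\alpha(G)\ge N^c$ with an absolute constant $c>0$. Our main result rules this out as well.

\begin{theorem} \label{thm:main}
For every $\eps>0$ there is an ordered tree $F$ such that, for every large $N$, some $F$-free ordered graph $G$ on $N$ vertices has $\alpha(G)\le N^\eps$.
\end{theorem}

In other words, for every $C$ there is an ordered tree with $r_<(F,K_n)\ge n^C$ for all large $n$. In particular, an ordered graph of chromatic number $N^{1-\eps}$ can avoid a fixed tree. We can also exclude short cycles at the usual cost.

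\begin{corollary} \label{cor:girth}
For every $g\ge3$ and $\eps>0$ there is an ordered tree $F$ such that, for every large $N$, some $F$-free ordered graph $G$ on $N$ vertices has no cycle of length at most $g$ and satisfies $\alpha(G)\le N^{1-1/(g-1)+\eps}$.
\end{corollary}

For $g=3$ the exponent is best possible up to $\eps$, since every triangle-free graph has $\alpha(G)\ge\lfloor\sqrt N\rfloor$.

\medskip
In both constructions the vertices are strings in lexicographic order, and the level of an edge is the first position where its endpoints differ. An independent set has to avoid the edges of every level, and each level makes it smaller. (A similar multiplicative effect of scales appears in Bukh's work on excluded distances \cite{Bu}.) On the other hand, if an edge joins two groups of strings, then a more distant vertex is not allowed to have neighbors in both groups, in a sense made precise below. The forests are designed so that every embedding breaks this rule somewhere.

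Section~\ref{sec:three} proves Theorem~\ref{thm:three} by the simplest version of this idea, together with a density-increment argument in the spirit of \cite{KTTW}. In Section~\ref{sec:construction} we enforce the rule only over a limited range of levels. This allows a much denser graph, which still avoids a suitable large forest. Section~\ref{sec:independent} bounds its independent sets and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:girth}. Section~\ref{sec:remarks} contains some open problems.

\medskip
\noindent{\bf Notation.} We write $\log$ and $\ln$ for the binary and the natural logarithm, and $[n]=\{1,\dots,n\}$. For two strings $x,y$ of equal length, $\lev(x,y)$ is the first position in which they differ, and $\lev(x,x)=\infty$. Strings are ordered lexicographically, so
\begin{equation} \label{eq:nested}
\lev(x,y)\le\lev(x',y')\qquad\text{whenever } x\le x'\le y'\le y.
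\end{equation}

\section{The special case of interval chromatic number 3} \label{sec:three}

The forest $F^*$ has vertex set $[15]$. Each of its three components consists of one of the triples
\[ L_1=\{3,4,5\},\qquad L_2=\{7,8,9\},\qquad L_3=\{11,12,13\} \]
and a pair of \emph{centers}, namely $(10,15)$, $(1,14)$ and $(2,6)$, respectively. The two centers are adjacent. The first center is joined to the two outer vertices of the triple, and the second center to the middle one.
\begin{center}
\begin{tikzpicture}[scale=0.75]
\foreach \i in {1,...,15} { \fill (\i,0) circle (2.5pt); \node at (\i,-0.45) {\footnotesize \i}; }
\foreach \a/\b in {10/15,3/10,5/10,4/15} \draw[thick] (\a,0) to[bend left=45] (\b,0);
\foreach \a/\b in {1/14,1/7,1/9,8/14} \draw[thick,dashed] (\a,0) to[bend left=45] (\b,0);
\foreach \a/\b in {2/6,2/11,2/13,6/12} \draw[thick,dotted] (\a,0) to[bend left=45] (\b,0);
\end{tikzpicture}
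\end{center}
The intervals $\{1,\dots,5\}$, $\{6,\dots,10\}$ and $\{11,\dots,15\}$ are independent, and $3,10,15$ is an increasing path, so $\chi_<(F^*)=3$. The property we need is that \emph{every edge in the component of $L_i$ has a whole triple $L_j$, $j\ne i$, between its endpoints}.

\medskip
Let $K=2^{12}$ and $\Sigma=\{0,1\}^{12}$. The vertices of our graph $G_d$ are the binary strings of length $12d$. In this section $\lev$ refers to positions of bits, but we also read a vertex as a word $x_1\dots x_d$ with letters in $\Sigma$. Let $a(z)$ be the leading bit of the letter $z$. The graph depends on functions $g_j:\Sigma^j\times\Sigma^j\to\{0,1\}$, $j\ge1$, to be chosen below. Suppose $x<y$, and let $s$ be the first index with $x_s\ne y_s$. We join $x$ and $y$ if $a(x_s)=0$, $a(y_s)=1$, and
\begin{equation} \label{eq:parity}
a(x_{s+j})+a(y_{s+j})\equiv g_j(x_s\dots x_{s+j-1},\,y_s\dots y_{s+j-1})\pmod 2
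\end{equation}
for every $j\in[d-s]$.

\begin{lemma} \label{lem:triangle}
If $yv$, $yr$ and $vq$ are edges of $G_d$, then
\[ \lev(q,r)\le\max\{\lev(y,v),\lev(y,r),\lev(v,q)\}. \]
In particular, $G_d$ is triangle-free.
\end{lemma}

\begin{proof}
Let $n$ be the maximum on the right, and suppose that $q$ and $r$ have the same first $n$ bits. Then the $n$-bit prefixes of $y$, $v$ and $q$ are distinct, and any two of them extend to adjacent vertices. As the strings are binary, we can name these prefixes $P,Q,R$ so that $\lev(R,P)=\lev(R,Q)<\lev(P,Q)$.

The endpoints of an edge first differ in the leading bit of a letter. So $\lev(P,Q)$ is the leading bit of some letter $t$, and $\lev(R,P)$ is the leading bit of an earlier letter $s$. Apply \eqref{eq:parity} with $j=t-s$ to an edge extending $R,P$ and to an edge extending $R,Q$. The right-hand sides agree, because $P$ and $Q$ have the same first $t-1$ letters and lie on the same side of $R$. Hence $P$ and $Q$ agree in the leading bit of letter $t$, a contradiction.
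\end{proof}

\begin{lemma} \label{lem:free}
The graph $G_d$ is $F^*$-free.
\end{lemma}

\begin{proof}
Consider a copy of $F^*$. Let $t_i$ be the first bit in which the two outer vertices of $L_i$ differ, and choose $i$ with $t_i$ largest. The middle vertex $q$ of $L_i$ agrees with one of the outer vertices, say $r$, in the first $t_i$ bits. Let $y$ and $v$ be the centers adjacent to $r$ and $q$, respectively. Each of the edges $yv$, $yr$, $vq$ encloses some triple $L_j$, so its level is at most $t_j\le t_i$ by \eqref{eq:nested}. This contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\begin{lemma} \label{lem:alpha}
The functions $g_j$ can be chosen so that $\alpha(G_d)\le(2K/3)^d$ for every $d$.
\end{lemma}

\begin{proof}
We first recall that the 1-entries of any $n\times n$ 0-1 matrix, $n\ge7$, can be signed so that the resulting matrix $R$ has operator norm at most $6\sqrt n$. Indeed, for random signs and fixed unit vectors $\xi,\eta$, Hoeffding's inequality shows that $|\xi^TR\eta|>3\sqrt n$ has probability at most $2e^{-4.5n}$. The unit sphere has a $\frac14$-net of size at most $9^n$, the norm of $R$ is at most twice the maximum of $|\xi^TR\eta|$ over this net, and $2\cdot81^ne^{-4.5n}<1$.

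We choose $g_1,g_2,\dots$ in turn. Call a pair of words $\tau,\tau'\in\Sigma^j$ \emph{admissible} if they satisfy the conditions for an edge with $s=1$ in $G_j$. This only depends on $g_1,\dots,g_{j-1}$. Let $R_j$ be the $K^j\times K^j$ matrix with entry $(-1)^{g_j(\tau,\tau')}$ at admissible pairs $\tau<\tau'$, and 0 elsewhere. Choose $g_j$ so that $\|R_j\|\le6K^{j/2}$.

Now let $S$ be a set of more than $(2K/3)^d$ vertices. For a word $\sigma$, let $S_\sigma$ be the set of vertices in $S$ that start with $\sigma$, and choose $\sigma$ to maximize $|S_\sigma|(2K/3)^{|\sigma|}$. The empty word does better than any word of length $d$, so $\sigma$ has length $s-1$ for some $s\le d$. Let $\nu$ be the uniform distribution on $S_\sigma$. By maximality,
\begin{equation} \label{eq:spread}
\nu(S_{\sigma\tau})\le\left(\frac3{2K}\right)^j\qquad\text{for all }j\le d-s+1\text{ and }\tau\in\Sigma^j.
\end{equation}
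Sample $x$ and $y$ independently from $\nu$. For $0\le j\le d-s$, let $P_j$ be $2^j$ times the probability that $a(x_s)=0$, $a(y_s)=1$, and the first $j$ congruences \eqref{eq:parity} hold. By \eqref{eq:spread}, each value of $a(x_s)$ has probability at most $3/4$, so $P_0\ge3/16$.

For $j\ge 1$ and $\tau\in\Sigma^j$, put $\xi(\tau)=\sum_{x\in S_{\sigma\tau}}(-1)^{a(x_{s+j})}\nu(x)$. The indicator of a congruence $u\equiv0\pmod 2$ is $(1+(-1)^u)/2$, so $P_j-P_{j-1}=2^{j-1}\xi^TR_j\xi$. By \eqref{eq:spread} we have $\|\xi\|^2\le(3/2K)^j$, and therefore
\[ |P_j-P_{j-1}|\le2^{j-1}\cdot6K^{j/2}\left(\frac3{2K}\right)^j=3\left(\frac3{64}\right)^j. \]
Summing over $j$ gives $P_{d-s}\ge3/16-9/61>0$, so $S$ contains an edge.
\end{proof}

The graph $G_d$ has $K^d$ vertices, and $2K/3<K^{0.952}$. Taking any $N$ vertices of the smallest $G_d$ that is large enough proves Theorem~\ref{thm:three}.

\section{A denser graph that avoids a large forest} \label{sec:construction}

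We will prove Theorem~\ref{thm:main} with $36\eps$ in place of $\eps$. Fix $0<\eps<1/100$ and an integer $K\ge2$ so large that
\begin{equation} \label{eq:K}
K^\eps\ge10^5\eps^{-4}\ln^2K.
\end{equation}
The forest will only depend on $K$. Let $\ell$ be a large integer, and set
\[ d=K\ell,\qquad N=K^d,\qquad \rho=\frac\eps{4\ln K}. \]
We define a graph $\Gamma$ on a large finite probability space $(\Omega,\mu)$. The graph in Theorem~\ref{thm:main} will be induced by $N$ random points of $\Omega$. A point $v\in\Omega$ consists of
\begin{itemize}
\item an \emph{address} $v_1\dots v_{3d}\in[K]^{3d}$,
\item a set $W_t(v)\subs[K]$ for every $t\in[3d]$, and
\item a set $U_t(v,\tau)\subs[K]$ for every $t\in[3d]$ and every nonempty string $\tau$ over $[K]$ of length at most $\ell$.
\end{itemize}
Under $\mu$, the address is uniform, each element of $[K]$ belongs to each set $W_t(v)$ with probability $1/2$ and to each set $U_t(v,\tau)$ with probability $\rho$, and all these choices are independent. From now on, $\lev$ refers to the letters of the addresses.

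Let $x,y\in\Omega$ with $s=\lev(x,y)\le2d$. We say that $y$ \emph{accepts} $x$ if
\begin{enumerate}[({A}1)]
\item $x_s\in W_s(y)$, and
\item for each $t$ with $s<t\le s+\ell$, the set $U=U_s(y,x_s\dots x_{t-1})$ satisfies $x_t\in U$ and $U\cap W_t(x)\subs\{x_t\}$.
\end{enumerate}
Two points are adjacent in $\Gamma$ if their level is at most $2d$ and each accepts the other. Thus $W_t(x)$ lists the directions in which $x$ may send edges of level $t$. Condition (A2) says that the neighbors of $y$ avoid these directions, as long as $t$ is at most $\ell$ levels below the edge $xy$.

\begin{lemma} \label{lem:rule}
Let $yv$, $yr$ and $vq$ be edges of $\Gamma$, and put $s=\lev(y,v)$ and $t=\lev(v,q)$. If $s<t<\lev(q,r)$, then $t>s+\ell$.
\end{lemma}

\begin{proof}
The addresses of $v,q,r$ have the same first $t-1$ letters, and $q_t=r_t\ne v_t$. In particular, $\lev(y,r)=s$. Suppose $t\le s+\ell$, and let $U=U_s(y,v_s\dots v_{t-1})$. Since $y$ accepts $r$, we have $r_t\in U$. Since $v$ accepts $q$, we have $q_t\in W_t(v)$. So $U\cap W_t(v)$ contains a letter other than $v_t$, and $y$ does not accept $v$, a contradiction.
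\end{proof}

We now define ordered forests $F_0,F_1,\dots$ recursively. Let $F_0$ consist of two isolated vertices. For $m\ge1$, a \emph{core} is an interval of vertices of the form
\[ p<(\text{a copy of }F_{m-1})<q'<r'<z_1<\dots<z_K<p', \]
and it has an \emph{apex} outside this interval. The apex is joined to $p$, $p'$, $r'$ and the $z_i$ with $i$ even. The vertex $p$ is joined to the $z_i$ with $i$ odd, and $p'$ is joined to $q'$. The graph $F_m$ consists of two vertices $y,y'$ and $K+1$ cores, arranged as
\[ y<C_0<C_1<\dots<C_K<y'. \]
Here $y'$ is the apex of $C_0$, and $y$ is the apex of $C_1,\dots,C_K$. The components of $y$ and $y'$ are trees, and they do not meet the copies of $F_{m-1}$. So $F_m$ is a forest.

\begin{lemma} \label{lem:forest}
Let $G$ be a subgraph of $\Gamma$ whose vertices have distinct addresses, ordered by these addresses. Then $G$ is $F_{3K}$-free.
\end{lemma}

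\begin{proof}
We show by induction on $m$ that if $s$ is the level of the first and last vertex of a copy of $F_m$ in $G$, then $s\le3d-m\ell$. For $m=3K$ this is impossible, which proves the lemma. The case $m=0$ is clear, so let $m\ge1$ and $s=\lev(y,y')$.

All vertices of the copy have the same first $s-1$ letters. Their $s$'th letters form a nondecreasing sequence, which increases at most $K-1$ times. So the $s$'th letter is constant on some core $C_i$ with $i\ge1$. If this letter is $y_s$, then the $s$'th letter is equal to $y_s\ne y'_s$ throughout $C_0$. Either way, we find a core on which the $s$'th letter is constant and differs from that of its apex. For this core, the apex has level $s$ with every vertex of the core, and $t=\lev(p,p')>s$.

The vertices of this core have the same first $t-1$ letters, and their $t$'th letters form a nondecreasing sequence with $p_t<p'_t$. Suppose first that the $t$'th letter of $z_1$ exceeds $p_t$. Then $z_1,\dots,z_K$ have at most $K-1$ different $t$'th letters, so two consecutive ones have the same. One of them, $q$, is adjacent to $p$, and the other one, $r$, is adjacent to the apex. We apply Lemma~\ref{lem:rule} to the apex and $p,q,r$. Otherwise $q'_t=r'_t=p_t\ne p'_t$, and we apply it to the apex and $p',q',r'$. In both cases we get $t>s+\ell$.

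By \eqref{eq:nested} and the induction hypothesis for the copy of $F_{m-1}$ inside the core, $t\le3d-(m-1)\ell$. Hence $s\le3d-m\ell$.
\end{proof}

\section{Bounding the independent sets} \label{sec:independent}

Most of this section is devoted to showing that even very small subsets of $\Omega$ are dense in $\Gamma$.

\begin{lemma} \label{lem:dense}
Let $\ell$ be large enough, let $S\subs\Omega$ have $\mu(S)\ge1/N$, and let $\nu=\mu(\,\cdot\mid S)$. Then two independent samples from $\nu$ are adjacent with probability at least $N^{-34\eps}$.
\end{lemma}

We first locate a prefix below which $\nu$ is well spread and the sets $W$ and $U$ are not too biased. We then count the edges at that level. Selecting a level by averaging information over the digits is also an ingredient of \cite{GL}.

Let $H_t(v)$ denote the data of level $t$, that is, $W_t(v)$ and all the sets $U_t(v,\tau)$. Let $v^{(t)}$ consist of the address of $v$ and $H_{t+1}(v),\dots,H_{3d}(v)$. For a string $\sigma$, we write $\nu(\sigma)$ for the probability that the address starts with $\sigma$. For $v\in S$, define
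\[ b_t(v)=\ln\frac{\nu(v_1\dots v_{t-1})}{\nu(v_1\dots v_t)},\qquad h_t(v)=\frac{\nu\big(H_t(v)\mid v^{(t)}\big)}{\mu(H_t(v))},\qquad c_t(v)=\max\{0,\ln h_t(v)\}. \]
So $b_t\ge0$ measures the branching of $S$ at level $t$, and $c_t$ measures its bias there.

The density $\nu(v)/\mu(v)\le N$ is the product of the density of the address and all the $h_t(v)$. The logarithm of a density has nonnegative expectation under the measure it defines, so $\sum_t\E_\nu\ln h_t\le\ln N$. Since $h\ln(1/h)\le1$ for every $h>0$, we also have $\E_\nu c_t\le\E_\nu\ln h_t+1$. Therefore
\begin{equation} \label{eq:budget}
\E_\nu\sum_{t=1}^{3d}c_t\le\ln N+3d\le2\ln N.
\end{equation}

Set $\beta=K^\eps$ and $A=K^{1/\eps}$. For $s\in[2d]$, we call $v\in S$ \emph{$s$-regular} if the following hold for every $j\in[\ell]$:
\begin{enumerate}[(R1)]
\item $b_s(v)+\dots+b_{s+j-1}(v)\ge j\ln\beta$,
\item $c_s(v)+\dots+c_{s+j}(v)\le j\ln A$.
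\end{enumerate}
A string $\sigma$ of length $s-1$, where $s\in[2d]$, is \emph{good} if $\nu(\sigma)>0$ and a $\nu$-random point whose address starts with $\sigma$ is $s$-regular with probability at least $\eps$.

\begin{lemma} \label{lem:prefix}
There is a good string $\sigma$ with $\nu(\sigma)\ge N^{-16\eps}$.
\end{lemma}

\begin{proof}
Sample $v$ from $\nu$. Let $T$ be the least $s\in[2d]$ such that $v_1\dots v_{s-1}$ is good, and let $T=2d+1$ if there is none. We estimate
\[ Y=\sum_{s<T}b_s(v)=-\ln\nu(v_1\dots v_{T-1}). \]

Every level $s$ at which (R1) fails is the first element of an interval on which the average of $b_t$ is below $\ln\beta$. Choosing such intervals greedily from left to right, we cover all these levels by disjoint intervals in $[3d]$. So these levels contribute at most $3d\ln\beta=3\eps\ln N$ to $Y$.

In the same way, the levels at which (R2) fails are covered by disjoint intervals on which the average of $c_t$ is at least $\frac12\ln A$. By \eqref{eq:budget}, their expected number is at most $4\ln N/\ln A=4\eps d$.

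At any other level $s<T$, the point $v$ is $s$-regular although $v_1\dots v_{s-1}$ is not good. For a fixed $s$ this has probability at most $\eps$, so the expected number of such levels is at most $2\eps d$.

For $u\ge0$, the probability that $b_s>2\ln K+u$ is at most $K\cdot e^{-u}/K^2$. Thus $\E\max\{0,b_s-2\ln K\}\le1/K$, and altogether
\[ \E Y\le3\eps\ln N+6\eps d\cdot2\ln K+\frac{2d}K\le16\eps\ln N. \]
Fix $v\in S$ with $Y\le16\eps\ln N$. Every string of length $2d$ has $\nu$-measure at most $N\cdot K^{-2d}=1/N$, so $T=2d+1$ would give $Y\ge\ln N$. Hence $T\le2d$, and we can take $\sigma=v_1\dots v_{T-1}$.
\end{proof}

To count edges we need two standard facts. The first is Bonami's hypercontractive inequality \cite{Bo} (see \cite[Chapter 9]{OD}). If $0\le\lambda\le1$, $f:\{-1,1\}^n\to\mathbb R$, and $w,w'$ are independent uniform points of $\{-1,1\}^n$, then
\begin{equation} \label{eq:bonami}
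\E\Big[f(w)f(w')\prod_{i=1}^n(1+\lambda w_iw_i')\Big]\le\big(\E|f(w)|^{1+\lambda}\big)^{2/(1+\lambda)}.
\end{equation}
The second concerns the relative entropy $D(P\|Q)=\E_P\ln(P/Q)$. If $Q$ is a product measure, then $D(P\|Q)$ is at least the sum of the relative entropies of the marginals.

\begin{lemma} \label{lem:edges}
Let $\sigma$ be a good string of length $s-1$. Let $\pi$ be the measure $\nu$ conditioned on the point being $s$-regular and its address starting with $\sigma$. Then two independent samples from $\pi$ are adjacent with probability at least $16^{-d}/32$.
\end{lemma}

\begin{proof}
We will use throughout that $\pi\le\eps^{-1}\nu(\,\cdot\mid\sigma)$. We abbreviate $x^{(s)}$ to $x^+$.

For $a\in[K]$, the \emph{table} $T_a(y)$ records whether $a\in W_s(y)$, together with the sets $U_s(y,\tau)$ for the strings $\tau$ that start with $a$. The $K$ tables make up $H_s(y)$, and they are independent under $\mu$. Whether $y$ accepts $x$ at level $s$ depends only on $x^+$ and $T_{x_s}(y)$. We write $\E_T$ for expectation over a table distributed according to $\mu$.

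\smallskip
\emph{Step 1: weights.} Let $\lambda=\rho/(1-\rho)$. Then $\lambda\le4\rho/3$, and so $A^{2\lambda}\le e^{2/3}<2$. Given $x^+$ and a table $T$ for the letter $x_s$, with data $W_s$ and $U_s(\tau)$, define for $s<t\le s+\ell$ and $b\in[K]$
\[ u_{t,b}=\begin{cases}1&\text{if }b\in U_s(x_s\dots x_{t-1}),\\-\lambda&\text{otherwise,}\end{cases}\qquad
\gamma_{t,b}(x)=\begin{cases}1/\lambda&\text{if }b=x_t,\\-1&\text{if }b\in W_t(x)\setminus\{x_t\},\\1&\text{otherwise,}\end{cases} \]
and let
\[ \kappa(T,x^+)=2\cdot\mathbf 1[x_s\in W_s]\prod_{t=s+1}^{s+\ell}\prod_{b\in[K]}\big(1+\gamma_{t,b}(x)u_{t,b}\big). \]
All factors are nonnegative, and $\kappa>0$ exactly when (A1) and (A2) hold. Moreover,
\begin{equation} \label{eq:kappa}
\kappa\le2(2^K/\rho)^\ell\le2\cdot4^d.
\end{equation}
Under $\mu$, the variables $u_{t,b}$ are independent, with mean 0 and variance $\lambda$. Hence $\E_T\kappa(T,x^+)=1$ for every $x^+$.

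\smallskip
\emph{Step 2: a second moment.} For a table $T$ for the letter $a$, let $Z_a(T)=\E_{x\sim\pi}\big[\mathbf 1[x_s=a]\,\kappa(T,x^+)\big]$. We claim that
\begin{equation} \label{eq:second}
\sum_{a\in[K]}\E_TZ_a(T)^2\le\frac{16}{\eps^2\rho\beta}.
\end{equation}
Suppose $x_s=x'_s$, and let $j\in[\ell]$ be largest with $x_s\dots x_{s+j-1}=x'_s\dots x'_{s+j-1}$. The weights of $x$ and $x'$ use the same sets $U_s(\tau)$ for $t\le s+j$, and different ones afterwards. So
\[ \E_T\,\kappa(T,x^+)\kappa(T,x'^+)=2\prod_{t=s+1}^{s+j}\prod_{b\in[K]}\big(1+\lambda\gamma_{t,b}(x)\gamma_{t,b}(x')\big). \]
Let $w_{t,b}(x)$ be $-1$ if $b\in W_t(x)$, and $1$ otherwise. For a fixed $t$, the factors with $b\in\{x_t,x'_t\}$ have product $1/\rho$ if $x_t=x'_t$, and at most $4\le1/\rho$ if not. Replacing $\gamma$ by $w$ changes only these factors, and their new product is at least $(1-\lambda)^2\ge1/2$. Thus
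\begin{equation} \label{eq:corr}
\E_T\,\kappa(T,x^+)\kappa(T,x'^+)\le2\left(\frac2\rho\right)^j\prod_{t=s+1}^{s+j}\prod_{b\in[K]}\big(1+\lambda w_{t,b}(x)w_{t,b}(x')\big).
\end{equation}

For $j\in[\ell]$ and $\tau\in[K]^j$, put $m_\tau=\nu(\sigma\tau)/\nu(\sigma)$. Define $f_\tau$ on $\{-1,1\}^{Kj}$ by letting $2^{-Kj}f_\tau(w)$ be the $\pi$-probability that the address starts with $\sigma\tau$ and the signs $w_{t,b}(x)$ with $s<t\le s+j$ form the vector $w$. By (R1), $f_\tau$ vanishes unless $m_\tau\le\beta^{-j}$. We also have
\[ \E f_\tau\le m_\tau/\eps\qquad\text{and}\qquad\max f_\tau\le A^jm_\tau/\eps. \]
The first inequality is immediate. For the second, condition $\nu$ on $x^{(s+j)}$. The conditional density of $(H_{s+1},\dots,H_{s+j})$ with respect to $\mu$ is $h_{s+1}\cdots h_{s+j}$, which is at most $A^j$ at $s$-regular points by (R2). So the conditional probability that $x$ is $s$-regular and has sign vector $w$ is at most $A^j2^{-Kj}$, as required.

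It follows that $(\E f_\tau^{1+\lambda})^{2/(1+\lambda)}\le A^{2\lambda j}(m_\tau/\eps)^2\le2^j(m_\tau/\eps)^2$. The right-hand side of \eqref{eq:corr} is nonnegative, so we may sum it over all $j$ for which $x$ and $x'$ agree in positions $s,\dots,s+j-1$. Then \eqref{eq:bonami} gives
\[ \sum_a\E_TZ_a(T)^2\le2\sum_{j=1}^\ell\left(\frac2\rho\right)^j\sum_{\substack{\tau\in[K]^j\\m_\tau\le\beta^{-j}}}\frac{2^jm_\tau^2}{\eps^2}\le\frac2{\eps^2}\sum_{j\ge1}\left(\frac4{\rho\beta}\right)^j. \]
As $\rho\beta\ge8$ by \eqref{eq:K}, this proves \eqref{eq:second}.

\smallskip
\emph{Step 3: the bias of the tables.} By (R2), $s$-regular points have $h_s\le A$. Hence
\[ \pi(y^+,H_s)\le(A/\eps)\,\nu(y^+\mid\sigma)\,\mu(H_s). \]
So the relative entropy of the $\pi$-law of $(y^+,H_s)$ with respect to the product measure on the right is at most $\ln(A/\eps)$. By the chain rule,
\[ \E_{y^+\sim\pi}D\big(\pi(H_s\mid y^+)\,\big\|\,\mu(H_s)\big)\le\ln(A/\eps). \]
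Let $p_{y^+,a}(T)$ be the density, with respect to $\mu$, of the table $T_a(y)$ under $\pi$ given $y^+$. Let $B_{y^+,a}$ be the set of tables where this density is below $1/2$. The function $p\ln p-p+1$ is nonnegative, and it exceeds $1/7$ for $p<1/2$. So the relative entropy of this table is at least $\mu(B_{y^+,a})/7$. Summing over $a$, we obtain
\begin{equation} \label{eq:bias}
\E_{y^+\sim\pi}\sum_{a\in[K]}\mu(B_{y^+,a})\le7\ln(A/\eps)\le\frac{14\ln K}\eps.
\end{equation}

\smallskip
\emph{Step 4: mutual acceptance.} Let $x$ and $y$ be independent samples from $\pi$, and put
\[ e(y^+,x^+)=\E_T\big[\kappa(T,x^+)\mathbf 1[T\in B_{y^+,x_s}]\big]\in[0,1]. \]
By the Cauchy--Schwarz inequality, \eqref{eq:second}, \eqref{eq:bias} and \eqref{eq:K},
\[ \E e(y^+,x^+)=\E_{y^+}\sum_a\E_T\big[Z_a(T)\mathbf 1[T\in B_{y^+,a}]\big]\le\left(\frac{16}{\eps^2\rho\beta}\cdot\frac{14\ln K}\eps\right)^{1/2}\le\frac18. \]
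Given $x^+$ and $y^+$, the conditional expectation of $\kappa(T_{x_s}(y),x^+)$ is at least $\frac12(1-e(y^+,x^+))$. The same holds with $x$ and $y$ exchanged, and the two tables are conditionally independent. Also, (R1) shows that $x_s=y_s$ has probability at most $1/(\eps\beta)\le1/4$. Using $(1-e)(1-e')\ge1-e-e'$, we conclude that
\[ \E\big[\mathbf 1[x_s\ne y_s]\,\kappa(T_{x_s}(y),x^+)\,\kappa(T_{y_s}(x),y^+)\big]\ge\frac14\left(1-\frac14-2\cdot\frac18\right)=\frac18. \]
The random variable on the left vanishes unless $x$ and $y$ are adjacent, and it is at most $4\cdot16^d$ by \eqref{eq:kappa}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Take $\sigma$ from Lemma~\ref{lem:prefix}, and let $\pi$ be as in Lemma~\ref{lem:edges}. Then $\nu\ge\eps N^{-16\eps}\pi$. As $16^d\le N^\eps$, two samples from $\nu$ are adjacent with probability at least $\eps^2N^{-33\eps}/32\ge N^{-34\eps}$.
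\end{proof}

It remains to pass to a random sample. We count independent sets by the method of Kleitman and Winston \cite{KW}. Random sampling was used in the same way by Mubayi and Verstra\"ete \cite{MV} to obtain Ramsey graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=N^{-34\eps}$ and $f=\lceil\delta^{-1}\ln N\rceil$. By Lemma~\ref{lem:dense}, every $S\subs\Omega$ with $\mu(S)\ge1/N$ contains a point $v(S)$ whose neighbors in $S$ have measure at least $\delta\mu(S)$.

Given any $I\subs\Omega$, start with $S=\Omega$ and $J=\emptyset$, and repeat the following step while $\mu(S)\ge1/N$. If $v(S)\notin I$, delete $v(S)$ from $S$. Otherwise add $v(S)$ to $J$, and delete it and all its neighbors from $S$. Let $J(I)$ and $S(I)$ be the final sets. Then $\mu(S(I))<1/N$ and $|J(I)|\le f$. The process runs identically on $I$ and on $J(I)$, so $S(I)=S(J(I))$. If $I$ is independent, then $I\subs J(I)\cup S(I)$.

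Now sample $N$ points independently from $\mu$. With probability at least $1-N^2K^{-3d}=1-1/N$ their addresses are distinct. In that case they induce an ordered graph $G$, which is $F_{3K}$-free by Lemma~\ref{lem:forest}. Let $n=\lceil N^{35\eps}\rceil$. If $\alpha(G)\ge n$, then there is a set $J$ of at most $f$ sample points such that $n-f$ of the other sample points lie in $S(J)$. The probability of this is at most
\[ (N+1)^f\binom N{n-f}N^{-(n-f)}\le\frac{(N+1)^f}{(n-f)!}, \]
which tends to 0 as $\ell\to\infty$. So some $F_{3K}$-free ordered graph on $N$ vertices has independence number at most $N^{35\eps}$.

Consecutive values of $N=K^{K\ell}$ differ by the constant factor $K^K$. By deleting vertices, we get the bound $N^{36\eps}$ for every large $N$. Finally, let $F$ be any ordered tree obtained from $F_{3K}$ by adding edges.
\end{proof}

The corollary follows by the deletion argument of Krivelevich \cite{Kr}.

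\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Take $F$ and an $F$-free graph with $\alpha\le N^{\eps/3}$ from Theorem~\ref{thm:main}. Put $p=N^{-1+1/(g-1)}/(4g)$, $n=\lceil N^{\eps/2}/p\rceil$ and $m=\lceil n^2/(4N^{\eps/3})\rceil$. By Tur\'an's theorem, every set $S$ of $n$ vertices spans a set $E_S$ of $m$ edges. Keep each edge independently with probability $p$. Then delete the edges of a maximal family of edge-disjoint cycles of length at most $g$. No such cycle remains.

Fix $S$. The probability that fewer than $pm/2$ edges of $E_S$ are kept is at most $e^{-pm/8}$. The expected number of kept cycles of length at most $g$ that use an edge of $E_S$ is
\[ M\le m\sum_{i=3}^gN^{i-2}p^i\le\frac{pm}{16g}. \]
For $k=\lceil pm/(2g)\rceil$, the probability that $k$ of these cycles are edge-disjoint is at most $M^k/k!\le(e/8)^k\le e^{-k}$. If neither event occurs, then an edge of $E_S$ survives the deletion. Since $pm/n\ge N^{\eps/6}/4$, a union bound over the at most $N^n$ sets $S$ shows that with positive probability $\alpha<n\le N^{1-1/(g-1)+\eps}$.
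\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Let $c(k)$ be the largest value of $\limsup_{n\to\infty}\log r_<(F,K_n)/\log n$ over ordered forests $F$ on $k$ vertices. Theorem~\ref{thm:main} says that $c(k)$ is unbounded, but we have not determined its order of growth. For small $\eps$, condition \eqref{eq:K} holds with $K=\lceil\eps^{-10/\eps}\rceil$, and $F_{3K}$ has $K^{O(K)}$ vertices. This gives the lower bound in
\[ \Omega\left(\frac{\log\log k}{\log\log\log k}\right)\le c(k)\le2\log k. \]
The upper bound is a standard greedy argument. Take $k$ disjoint intervals of size $km$, where $m=\lfloor N/k^2\rfloor$, and assign them in order to the vertices of $F$. Suppose any two disjoint sets of size $m$ are joined by an edge. Working from the leaves towards the roots, each child rules out fewer than $m$ candidates for its parent, so $F$ can be embedded. Hence an $F$-free graph has two anticomplete sets of size $\lfloor N/k^2\rfloor$, and the bound follows by recursion.

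\medskip
The trees in Theorem~\ref{thm:main} have large interval chromatic number. It would be interesting to decide whether $r_<(F,K_n)\le n^{C+o(1)}$ holds with an absolute constant $C$ for all forests with $\chi_<(F)=3$. Theorem~\ref{thm:three} shows that such a constant would have to exceed $1.04$.

\medskip
Finally, one can ask which ordered forests do satisfy Conjecture~\ref{conj:main}. Chen, Pach, Szegedy and Tardos \cite{CPST} asked about independent sets of near-linear size in Delaunay graphs with respect to axis-parallel rectangles, and this question is related to one particular ordered path (see \cite{To}). Our constructions leave that case open. They show that a positive answer cannot follow from the absence of an arbitrary ordered forest, even in graphs of large girth.

\end{document}
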